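\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}_{\pi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1}}

\title{Sharp Tail Bounds in Token Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A token system can sustain the exchange of services only if large debts and surpluses are rare. We determine how rare large balances are in the model of Ashlagi, Kerimov, Tamuz and Zhao. In each period, one of $n$ symmetric agents requests a service and pays a token to the poorest of $d\ge2$ randomly sampled agents. For every $n$ and $d$, we find the steady-state probability that a balance exceeds $M$ in absolute value, up to a factor that depends only on $d$. For $d=2$, it lies between $\frac18a^M$ and $\frac32a^M$, where $a=(n-1)/(2n-1)$. Their bound had any base above $2/3$ and an unspecified constant depending on $n$. We also prove their conjecture that this probability is below $2^{-M}$ in markets of every size. Finally, for $d=2$ we show that the distribution of a balance is within Wasserstein distance $42/n$ of its large market limit.
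\end{abstract}

\section{Introduction}

Where services cannot be bought with money, a platform can keep track of contributions with tokens. An agent earns a token by serving someone and spends one when she is served. Such a currency is useful as long as balances stay moderate: an agent with a large surplus has little reason to earn more, and an agent deep in debt has consumed much more than she has contributed. A platform that sets a credit limit therefore needs to know how likely a given balance is, and whether the answer deteriorates as more agents join.

\citet{AKTZ}, motivated by kidney exchange between hospitals, study this question in a thin market. There are $n$ agents. Each request can be served by $d$ randomly sampled agents, and the one with the fewest tokens is chosen. For symmetric agents they prove that $d=2$ already makes the system stable, and they give three bounds on the long-run probability that a balance exceeds $M$ in absolute value. The first is $5/M$, for all $n$. The second is $O(a^M)$ for any $a>2/3$, with an implicit constant that may depend on $n$. The third is $2^{-M}$, in the limit $n\to\infty$. They conjecture that for every $n$ the bound $a^M$ holds with some $a\in[1/3,1/2]$.

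\myparagraph{Overview of results.} Our main result identifies the decay rate in every finite market. It is
\begin{equation}\label{eq:a}
a_{n,d}:=\Bigg(\sum_{i=0}^{d-1}\Big(\frac{n}{n-1}\Big)^{i}\Bigg)^{-1}.
\end{equation}
The tail probability is bounded above and below by multiples of $a_{n,d}^M$, with constants that depend on neither $n$ nor $M$. For $d=2$, the steady-state balance $s_1$ of an agent satisfies
\begin{equation}\label{eq:headline}
\frac18\Big(\frac{n-1}{2n-1}\Big)^M\le \Pp(|s_1|>M)\le\frac32\Big(\frac{n-1}{2n-1}\Big)^M
\qquad\text{for all } n\ge2,\ M\ge0.
\end{equation}
We then prove the conjecture: $\Pp(|s_1|>M)<2^{-M}$ for all $n\ge2$, $d\ge2$ and $M\ge1$. By \eqref{eq:headline}, no smaller base works for all $n$. We also show that, for $d=2$, the large market limit approximates the steady-state distribution of a balance with error at most $42/n$.

\myparagraph{Techniques.} The potential functions of \citet{AKTZ} are sums over agents, such as $\sum_ie^{\lambda s_i}$. We work instead with the number of tokens held above a level $k$, namely $U_k=\sum_i(s_i-k)^+$. In steady state, $U_k$ crosses each value upward and downward equally often. When these equations are weighted by $r^{U_k}$ for a suitable $r$, consecutive levels can be compared, and we obtain a quantity that is monotone in $k$. The weight is modeled on the Hopf--Cole transformation of the Burgers equation \citep{Hopf,Cole}, which \citet{Gartner} adapted to exclusion processes.

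For the large market, and for the case $M=1$ of the conjecture, we use a quadratic function of the $U_k$. This is a discrete version of the energy estimate for the antiderivative of a perturbed viscous shock \citep{MN,Goodman}.

\myparagraph{Related literature.} The model of \citet{AKTZ} builds on the scrip systems of \citet{JSS} and \citet{KFH}. Two recent papers extend its stability theorem to heterogeneous agents. \citet{SYY} characterize stability when the available providers depend on the requester. They report that concurrent work of \citet{Kerimov} characterizes stability for general request and availability distributions, and also studies stationary tail bounds. We know the latter work only through their description, and so we cannot compare its bounds with ours.

The selection rule is the one behind the power of two choices in load balancing \citep{ABKU,Mitz,VDK}. There, exponential potentials summed over bins are a standard route to bounds that are uniform in $n$ \citep{PTW}, although they do not aim at the exact exponent. For the supermarket model, \citet{Ying} bounds the mean-square distance between the steady state and its mean-field limit, and \citet{Gast} shows that mean-field approximations of expectations have error $O(1/n)$. Our large market theorem is a result of this type for balances that are unbounded in both directions and have a conserved sum.

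\myparagraph{Notation.} We write $x^+=\max\{x,0\}$, $h=1/n$, $c=1-h$ and $\G=\{0,h,2h,\dots,1\}$. Unless stated otherwise, $a=a_{n,d}$ and $b=1/a$. The threshold $M$ is an integer, and sums over $k$ with no stated range run over $\Z$.

\section{Model}\label{sec:model}

There are $n\ge2$ agents, and agent $i$ holds $s_i^t\in\Z$ tokens at time $t$, starting from $s^0=0$. In each period a \emph{requester} is drawn uniformly at random. Independently, $d\ge2$ agents are drawn uniformly with replacement. The \emph{provider} is the one among these with the fewest tokens, with ties broken uniformly. The requester pays the provider one token, and nothing changes if they are the same agent. Thus $\sum_is_i^t=0$ at all times. This is the symmetric token system under the minimum token selection rule.

\myparagraph{Stability.} The chain $(s^t)$ is irreducible and aperiodic, and by Theorem 1 of \citet{AKTZ} it has a stationary distribution $\pi$. This is the only result of theirs that our proofs use. Since $\pi$ is unique, it is invariant under permutations of the agents. Throughout, $s$ has distribution $\pi$, and $\E$ denotes expectation in steady state unless a time index appears. In their terminology, \emph{(C1) holds with $f$} if, for all sufficiently large $t$, we have $\mathbb P(|s_i^t|>M)<f(M)$ for all $i$ and $M$.

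\myparagraph{Levels.} For $k\in\Z$, let
\[
z_k=h\,\#\{i:s_i\ge k\},\qquad U_k=\sum_i(s_i-k)^+,\qquad D_k=\sum_i(k-s_i)^+ .
\]
Then $z_k\in\G$ and $\E z_k=\Pp(s_1\ge k)$. Moreover,
\begin{equation}\label{eq:levels}
U_{k-1}=U_k+nz_k,\qquad D_k=D_{k-1}+n(1-z_k),\qquad D_k=U_k+nk,
\end{equation}
where the last identity uses $\sum_is_i=0$.

In one period, $U_k$ rises by one if the provider has at least $k$ tokens, the requester has at most $k$, and they are different agents. It falls by one if the provider has fewer than $k$ tokens and the requester has more than $k$. Otherwise it does not change. Given $s$, these two events have probabilities
\begin{equation}\label{eq:rates}
R_k^+=z_k^d(1-z_{k+1})-h(z_k^d-z_{k+1}^d),\qquad R_k^-=z_{k+1}(1-z_k^d).
\end{equation}

\section{Two agents}\label{sec:two}

For two symmetric agents, Proposition 1 of \citet{AKTZ} shows that the tail is geometric with ratio $1/(2^d-1)$, which equals $a_{2,d}$. For $d=2$ it gives $\Pp(|s_1|>M)=\frac23\,3^{-M}$.

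This case suggests the general rate. Suppose that one agent is strictly poorer than all the others. She loses a token with probability $hc^d$ and gains one with probability $c(1-c^d)$, however the remaining tokens are distributed. The ratio of these two probabilities is $a_{n,d}$. More generally, suppose that $j$ agents are strictly poorer than the rest, where $1\le j\le n-1$, and let $z=1-jh$. The probability that this group gains a token, divided by the probability that it loses one, is
\begin{equation}\label{eq:bj}
b_j:=\frac{z(1-z^d)}{(1-z)z^d}=\sum_{i=0}^{d-1}z^{-i}.
\end{equation}
Since $b=b_1<b_2<\cdots<b_{n-1}$, a lone debtor is pulled back most weakly, and one expects her to determine the tail. This is only a heuristic, since in a large market an agent with a given debt is rarely the poorest. The next section proves that it nevertheless gives the right answer for all $n$ and $M$.

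\section{The general case}\label{sec:general}

The section has three parts.
\begin{enumerate}
\item In Section~\ref{sec:decay}, we determine the tail up to a factor depending only on $d$ (Theorem~\ref{thm:rate}).
\item In Section~\ref{sec:large}, we bound the distance to the large market limit (Theorem~\ref{thm:large}).
\item In Section~\ref{sec:conj}, we combine the tools of the first two parts to prove that (C1) holds with $f(M)=2^{-M}$ (Theorem~\ref{thm:conj}).
\end{enumerate}

\subsection{Exponential decay}\label{sec:decay}

\begin{theorem}\label{thm:rate}
For each $d\ge2$ there is a constant $C_d$ such that, for all $n\ge2$ and $M\ge0$, with $a=a_{n,d}$,
\[
\tfrac38\,a^{M+1}\le\Pp(s_1<-M)\le C_d\,a^M,\qquad \Pp(s_1>M)\le a^M .
\]
One can take $C_2=\frac12$. If $d\ge3$ and $n\ge4d$, then $C_d$ can be replaced by $2$.
\end{theorem}

Since $a_{n,2}=(n-1)/(2n-1)\ge1/3$, the theorem implies \eqref{eq:headline}. Its proof rests on the following balance relations. For $r>1$, define
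\begin{align*}
\alpha(z)&=1-z-h(1-z^d),\\
\beta_r(z)&=(1-z^d)\big(c-(1-1/r)z\big),\\
\gamma_r(z)&=z-hz^d-(1-1/r)z(1-z^d)=z^d(z-h)+z(1-z^d)/r .
\end{align*}
Both $\alpha$ and $\gamma_r$ are nonnegative on $\G$, and $\alpha(0)=\gamma_r(1)=c$.

\begin{lemma}\label{lem:balance}
For every $k$ we have $\E R_k^+=\E R_k^-$, that is,
\begin{equation}\label{eq:balance}
\E[z_{k+1}-hz_{k+1}^d]=c\,\E z_k^d .
\end{equation}
If $\psi\colon\Z\to[0,\infty)$ is bounded and $\psi(m+1)\le r\psi(m)$ for all $m$, then
\begin{align}
\E[\psi(U_k)\beta_r(z_k)]&\le\E[\psi(U_k)\alpha(z_{k+1})],\label{eq:down}\\
\E[\psi(U_k)\gamma_r(z_{k+1})]&\le c\,\E[\psi(U_k)z_k^d].\label{eq:up}
\end{align}
For every $d\geq 2$, inequality \eqref{eq:down} also holds when $\alpha$ and $\beta_r$ are defined with exponent $2$ in place of $d$.
\end{lemma}

\begin{proof}
The probability of $\{U_k\le m\}$ is unchanged by a transition, so
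$\E[R_k^+;U_k=m]=\E[R_k^-;U_k=m+1]$. Summing over $m$ gives \eqref{eq:balance}. Summing with weights $\psi(m)$ gives $\E[\psi(U_k)R_k^+]=\E[\psi(U_k-1)R_k^-]$, and hence
\begin{equation}\label{eq:weighted}
\E\big[\psi(U_k)(R_k^+-R_k^-/r)\big]\ge0 .
\end{equation}
By \eqref{eq:rates},
\[
R_k^+-R_k^-/r=cz_k^d-z_{k+1}+hz_{k+1}^d+(1-1/r)\,z_{k+1}(1-z_k^d).
\]
Since $z_{k+1}\le z_k$, the product $z_{k+1}(1-z_k^d)$ is at most $z_k(1-z_k^d)$, which gives \eqref{eq:down}. It is also at most $z_{k+1}(1-z_{k+1}^d)$, which gives \eqref{eq:up}.

For the last claim, fix $s$. The probability $R_k^-$ is nondecreasing in $d$. The probability $R_k^+=z_k^d(c-z_{k+1})+hz_{k+1}^d$ is nonincreasing in $d$ if $z_{k+1}\le c$, and is zero if $z_{k+1}=1$. So \eqref{eq:weighted} remains true when $d$ is replaced by $2$ in \eqref{eq:rates}.
\end{proof}

To pass from one level to the next we need suitable values of $r$. Call $r>1$ \emph{admissible} if
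\begin{equation}\label{eq:adm}
\alpha(z)\le a\,r^{n(1-z)}\beta_r(z)\qquad\text{for all }z\in\G,
\end{equation}
and let $p>1$ be the unique solution of
\begin{equation}\label{eq:p}
(p-1)\big((n-1)p+1\big)=b-1 .
\end{equation}

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] We have $p\ge1+h$, $n(p-1)\le b-1$ and $p^n\ge b$. The last inequality is strict for $n\ge3$.
\item[(ii)] For all $z\in\G$,
\[
c\,p^{n(1-z)}z^d\le\gamma_p(z),\qquad p\,\gamma_p(z)\ge cz,\qquad p^{nz}\gamma_p(z)\ge cz(1+z).
\]
\item[(iii)] The number $\sqrt b$ is admissible. If $d=2$, then $b^{1/n}$ is admissible. If $d\ge3$ and $n\ge4d$, then $p$ is admissible.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:moment}
If $1<r<b$, then $\E\,r^{U_0}<\infty$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:decay}. Lemma~\ref{lem:moment} is needed only when $d\ge3$ and $n<4d$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
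Write $u_k=\Pp(s_1\le k)=\E[1-z_{k+1}]$ and $w_M=\Pp(s_1>M)=\E z_{M+1}$.

\emph{Step 1: surpluses.} Fix $T\ge1$ and let $H_k=\E[\min\{p^{D_k},T\}\gamma_p(z_{k+1})]$. Apply \eqref{eq:up} with $r=p$ and $\psi(m)=\min\{p^{m+nk},T\}$. Together with \eqref{eq:levels} and Lemma~\ref{lem:algebra}(ii), this gives
\[
H_k\le c\,\E\big[\min\{p^{D_k},T\}z_k^d\big]\le\E\big[\min\{p^{D_{k-1}},T\}\,c\,p^{n(1-z_k)}z_k^d\big]\le H_{k-1}.
\]
As $k\to-\infty$, $H_k\to\gamma_p(1)=c$ by bounded convergence. So $H_k\le c$ for all $k$, and letting $T\to\infty$ yields
\begin{equation}\label{eq:H}
\E[p^{U_k}\gamma_p(z_{k+1})]\le c\,p^{-nk}.
\end{equation}
Since $U_M\ge nz_{M+1}$, Lemma~\ref{lem:algebra}(ii) gives $\E[z_{M+1}+z_{M+1}^2]\le p^{-nM}$. We have $\E z_{M+1}^2\ge w_M^2$, and $z^2\ge hz$ on $\G$. Therefore
\begin{equation}\label{eq:surplus}
w_M\big(1+\max\{w_M,h\}\big)\le p^{-nM}\le a^M\qquad\text{for all }M\ge0 .
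\end{equation}

\emph{Step 2: the lower bound.} By concavity, $1-z^d\le n(1-c^d)(1-z)$ on $\G$. In particular,
\begin{equation}\label{eq:alpha}
\alpha(z)\ge c^d(1-z)\qquad\text{for all }z\in\G .
\end{equation}
Equation \eqref{eq:balance} can be written as $\E\alpha(z_{k+1})=c\,\E[1-z_k^d]$. Hence $c^du_k\le cn(1-c^d)u_{k-1}$, which by \eqref{eq:bj} says that
\begin{equation}\label{eq:ratio}
u_{k-1}\ge a\,u_k\qquad\text{for all }k .
\end{equation}
By \eqref{eq:surplus}, $w_0(1+w_0)\le1$, so $w_0<5/8$ and $u_0>3/8$. Thus $u_{-M-1}\ge\frac38a^{M+1}$.

\emph{Step 3: a recursion for debts.} Let $r$ be admissible, let $\psi(m)=\min\{r^m,T\}$, and put $F_k=\E[\psi(U_k)\alpha(z_{k+1})]$. Using \eqref{eq:levels}, \eqref{eq:adm} and \eqref{eq:down} in turn,
\begin{equation}\label{eq:F}
F_{k-1}\le\E[\psi(U_k)r^{nz_k}\alpha(z_k)]\le ar^n\,\E[\psi(U_k)\beta_r(z_k)]\le ar^nF_k .
\end{equation}

\emph{Step 4: debts when $d=2$.} Take $r=q:=b^{1/n}$, so that $ar^n=1$. Then $F_k$ is nondecreasing in $k$, and it tends to $\alpha(0)=c$ as $k\to\infty$. So $F_k\le c$. Letting $T\to\infty$ and using $D_k=U_k+nk$, we get $\E[q^{D_k}\alpha(z_{k+1})]\le cb^k$. Now $D_k\ge k-s_i$ for every $i$, so \eqref{eq:alpha} and symmetry give
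\begin{equation}\label{eq:debt}
\E[q^{k-s_1};\,s_1\le k]\le b^k/c .
\end{equation}
By \eqref{eq:ratio}, the left side is
\[
u_k+(q-1)\sum_{j\ge1}q^{j-1}u_{k-j}\ \ge\ u_k\Big(1+\frac{(q-1)a}{1-qa}\Big)=u_k\,\frac{b-1}{b-q}.
\]
Since $b-1=1/c$, we obtain $u_k\le(b-q)b^k$, and so $u_{-M-1}\le(1-q/b)a^M$. Finally,
$(b/2)^{n-1}=\big(1+\frac1{2(n-1)}\big)^{n-1}<2$. Thus $(b/2)^n<b$, that is, $q/b>1/2$.

\emph{Step 5: debts when $d\ge3$.} Iterate \eqref{eq:F} from level $0$ down to level $-M-1$, and let $T\to\infty$. Since $U_k\ge-nk$ and $\alpha\le1$, \eqref{eq:alpha} gives
\begin{equation}\label{eq:debtd}
u_{-M-1}\le c^{-d}a^{M+1}\,\E\,r^{U_0}\qquad\text{for every admissible }r .
\end{equation}
If $n\ge4d$, take $r=p$. By \eqref{eq:H} and Lemma~\ref{lem:algebra}(i)--(ii), $\E[p^{U_k}z_{k+1}]\le p\,a^k$ for $k\ge0$. Hence
\[
\E\,p^{U_0}-1=\sum_{k\ge0}\E[p^{U_k}-p^{U_{k+1}}]\le n\Big(1-\frac1p\Big)\sum_{k\ge0}\E[p^{U_k}z_{k+1}]\le\frac{n(p-1)}{1-a}\le b .
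\]
As $c^d\ge1-d/n\ge3/4$ and $a\le1/3$, it follows that $u_{-M-1}\le c^{-d}(1+a)a^M\le2a^M$.

For each of the finitely many $n<4d$, take $r=\sqrt b$ in \eqref{eq:debtd}. The expectation is finite by Lemma~\ref{lem:moment}, and we let $C_d$ be the largest of the constants obtained in this step.
\end{proof}

\subsection{Stability in the large}\label{sec:large}

In this subsection $d=2$. \citet{AKTZ} derive differential equations for the fractions $z_k$ as $n\to\infty$. Their equilibrium is $z_k=\xi^{2^k}$, where $\xi\in(0,1)$ solves the mean-zero condition
\[
\sum_{k\ge1}\xi^{2^k}=\sum_{k\le0}\big(1-\xi^{2^k}\big).
\]
The solution is unique and, as they observe, lies in $(1/2,3/4)$.\footnote{The left side increases in $\xi$ and the right side decreases. At $\xi=1/2$, the left side is below $1/2$ and the right side is above it. At $\xi=3/4$, the left side exceeds $0.8$ and the right side is at most $2\log(4/3)<0.6$.} Their derivation uses Kurtz's theorem, which concerns bounded time intervals. The next result compares the equilibrium directly with the steady state of a finite market.

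\begin{theorem}\label{thm:large}
For $d=2$ and all $n\ge2$,
\[
\sum_k\E\big(z_k-\xi^{2^k}\big)^2\le\frac6n,\qquad
\sum_k\big|\Pp(s_1\ge k)-\xi^{2^k}\big|\le\frac{42}n .
\]
\end{theorem}

The second sum is the Wasserstein-$1$ distance between the law of $s_1$ and its limit. The proof uses the following inequality, which we state for a general reference distribution because Section~\ref{sec:conj} needs a different one. It is proved in Appendix~\ref{app:large}.

\begin{lemma}\label{lem:energy}
Let $d=2$, and let $Y$ be an integer-valued random variable with mean zero and exponentially decaying tails. Put $\zeta_k=\mathbb P(Y\ge k)$, $\eps_k=z_k-\zeta_k$ and $\Lambda_k=\sum_{j<k}(\zeta_j^2-\zeta_{j+1})$. Then $\sum_k\eps_k=0$ and
\[
\sum_k\E\big[(1+z_k+\zeta_k)\eps_k^2\big]\le2\sum_k\Lambda_k\,\E\eps_k+2h\sum_k\zeta_k\,\E[1-z_k^2]-hc .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
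Apply Lemma~\ref{lem:energy} with $\zeta_k=\xi^{2^k}$, for which $\Lambda_k=0$. Since $\xi<3/4$, we have $\sum_{k\ge1}\zeta_k<1$. By Theorem~\ref{thm:rate},
\[
\sum_{k\le0}\E[1-z_k^2]\le2\sum_{M\ge0}\Pp(s_1<-M)\le2 .
\]
Hence $\sum_k\E\eps_k^2\le6h$, which is the first claim.

Let $e_k=\E\eps_k$. By \eqref{eq:balance},
\[
e_{k+1}=2\zeta_ke_k+\eta_k,\qquad\text{where }\eta_k=\E\eps_k^2-h\,\E[z_k^2-z_{k+1}^2],
\]
and $\sum_k|\eta_k|\le7h$. The sequence $g_k=2^k\zeta_k$ has a finite sum $G$ and satisfies $g_{k+1}=2\zeta_kg_k$. So $x_k=e_k/g_k$ satisfies $x_{k+1}-x_k=\eta_k/g_{k+1}$. Since $\sum_lg_lx_l=0$, we have $e_k=G^{-1}\sum_lg_kg_l(x_k-x_l)$, and therefore
\begin{equation}\label{eq:W}
\sum_k|e_k|\le\frac2G\sum_j\frac{|\eta_j|}{g_{j+1}}\Big(\sum_{l\le j}g_l\Big)\Big(\sum_{l>j}g_l\Big)
\le2\sum_j\frac{|\eta_j|}{g_{j+1}}\min\Big\{\sum_{l\le j}g_l,\ \sum_{l>j}g_l\Big\}.
\end{equation}
For $l\le-1$ we have $g_{l+1}/g_l=2\zeta_l>\sqrt2$. So if $j\le-1$, then $\sum_{l\le j}g_l\le g_{j+1}/(\sqrt2-1)<3g_{j+1}$. The ratios $2\zeta_l$ decrease in $l$, and for $l=1,2,3,4$ they are below $1.125$, $0.633$, $0.201$ and $0.021$. So if $j\ge0$, then
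\[
\sum_{l>j}g_l\le\Big(1+1.125\Big(1+0.633\Big(1+\frac{0.201}{1-0.021}\Big)\Big)\Big)g_{j+1}<3g_{j+1}.
\]
Thus \eqref{eq:W} is at most $6\sum_j|\eta_j|\le42h$.
\end{proof}

\subsection{A bound for every market size}\label{sec:conj}

We now prove Conjecture 1 of \citet{AKTZ}.

\begin{theorem}\label{thm:conj}
For all $n\ge2$, $d\ge2$ and $M\ge1$, we have $\Pp(|s_1|>M)<2^{-M}$. Moreover, (C1) holds with $f(M)=2^{-M}$.
\end{theorem}

The estimates of Section~\ref{sec:decay} cover every case but the following one, which we deduce from Lemma~\ref{lem:energy} in Appendix~\ref{app:conj}.

\begin{lemma}\label{lem:one}
If $d=2$ and $n\ge4$, then $\Pp(|s_1|>1)<1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\bar a=a_{n,2}<1/2$, and recall that $w_M=\Pp(s_1>M)$.

First let $d=2$, so that $\Pp(s_1<-M)\le\bar a^M/2$. Since $(1+h)^{n+1/2}\ge e$, Lemma~\ref{lem:algebra}(i) gives $p^{-n}\le e^{-1}(1+h)^{1/2}$, as well as $p^{-n}\le1/2$.
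\begin{itemize}
\item If $M\ge3$, then \eqref{eq:surplus} gives $w_M\le e^{-3}(1+h)^{1/2}\,2^{3-M}<2^{-M-1}$, because $e^{-3}\sqrt{3/2}<1/16$. The probability of a debt above $M$ is also below $2^{-M-1}$.
\item If $M=2$, then $w_2(1+w_2)\le e^{-2}(1+h)<\frac9{64}(1+h)$, so $w_2<(1+h)/8$. Also $4\bar a^2=(1-h)^2/(1-h/2)^2\le1-h$, so $\Pp(s_1<-2)\le(1-h)/8$. The sum is below $1/4$.
\item If $M=1$ and $n\ge4$, use Lemma~\ref{lem:one}. If $n\le3$, use $\Pp(|s_1|>1)\le\bar a/2+p^{-n}/(1+h)$. By Lemma~\ref{lem:algebra}(i), this is at most $\frac16+\frac29$ for $n=2$, and strictly less than $\frac15+\frac3{10}$ for $n=3$.
\end{itemize}

Now let $d\ge3$. By the last claim of Lemma~\ref{lem:balance}, the derivation of \eqref{eq:debt} remains valid if we keep the functions and constants of the case $d=2$. Since $\bar a/c=1-\bar a$, it gives
\[
\Pp(s_1<-M)\le(1-\bar a)\bar a^M\le\tfrac14\bar a^{M-1}\le2^{-M-1}.
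\]
For surpluses, $b-1\ge c^{-1}+c^{-2}\ge2+3h$. At $1+1.7h$, the left side of \eqref{eq:p} equals $1.7+2.89hc$, which is smaller. Hence $p^n\ge(1+1.7h)^n\ge1.85^2>3.4$. By \eqref{eq:surplus}, $w_1(1+w_1)<5/16$, so $w_1<1/4$. For $M\ge2$ we get $w_M\le3.4^{-M}<2^{-M-1}$.

It remains to pass to finite times. Stationarity of $\pi$ gives $\pi(0)\,\mathbb P(|s_i^t|>M)\le\Pp(|s_1|>M)$ for all $t$, and the right side is at most $2\bar a^M$ by the bounds above and Theorem~\ref{thm:rate}. So there is an $M_0$ such that $\mathbb P(|s_i^t|>M)<2^{-M}$ for all $M\ge M_0$ and all $t$. For the finitely many $M<M_0$, the same inequality holds for large $t$, because the law of $s^t$ converges to $\pi$. (For $M=0$, use $\pi(0)>0$.)
\end{proof}

\begin{remark}\label{rem:mono}
Conjecture 2 of \citet{AKTZ} states that, for $d=2$ and each $M\ge1$, $\Pp(|s_1|>M)$ is at least as large with $n+1$ agents as with $n$. We have $a_{n,2}/a_{n+1,2}=1-1/(2n^2-n)$ and $e^{5/2}>12$. So \eqref{eq:headline} proves this whenever $M\ge5n^2$.
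\end{remark}

\section{Final remarks}

With two available providers, raising a threshold by one token divides the chance of exceeding it by about $2+1/(n-1)$, and the accumulated error of this rule is bounded by a universal factor. With $d$ providers, the divisor tends to $d$ as the market grows. A platform can therefore choose a threshold that a given agent rarely exceeds without knowing how many agents will join.

Some questions remain. Our bound on surpluses is enough to determine the tail of $|s_1|$, but it is not sharp in large markets, where the limiting upper tail is doubly exponential. The constant $C_d$ is not explicit when $d\ge3$ and $n<4d$. We have not proved the monotonicity in Remark~\ref{rem:mono} for small $M$, and all of our results assume symmetric agents.

\begin{thebibliography}{99}\small
\bibitem[Ashlagi et~al.(2024)]{AKTZ} Ashlagi I, Kerimov S, Tamuz O, Zhao G (2024) The power of two in token systems. arXiv:2405.12414. Published in \emph{Management Science}, doi:10.1287/mnsc.2024.06176. Result numbers refer to the arXiv version.
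\bibitem[Azar et~al.(1999)]{ABKU} Azar Y, Broder AZ, Karlin AR, Upfal E (1999) Balanced allocations. \emph{SIAM J. Comput.} 29(1):180--200.
\bibitem[Cole(1951)]{Cole} Cole JD (1951) On a quasi-linear parabolic equation occurring in aerodynamics. \emph{Quart. Appl. Math.} 9:225--236.
\bibitem[G\"artner(1988)]{Gartner} G\"artner J (1988) Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.} 27:233--260.
\bibitem[Gast(2017)]{Gast} Gast N (2017) Expected values estimated via mean-field approximation are $1/N$-accurate. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1(1).
\bibitem[Goodman(1986)]{Goodman} Goodman J (1986) Nonlinear asymptotic stability of viscous shock profiles for conservation laws. \emph{Arch. Rational Mech. Anal.} 95:325--344.
\bibitem[Hopf(1950)]{Hopf} Hopf E (1950) The partial differential equation $u_t+uu_x=\mu u_{xx}$. \emph{Comm. Pure Appl. Math.} 3:201--230.
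\bibitem[Johnson et~al.(2014)]{JSS} Johnson K, Simchi-Levi D, Sun P (2014) Analyzing scrip systems. \emph{Oper. Res.} 62(3):524--534.
\bibitem[Kash et~al.(2015)]{KFH} Kash IA, Friedman EJ, Halpern JY (2015) An equilibrium analysis of scrip systems. \emph{ACM Trans. Econom. Comput.} 3(3).
\bibitem[Kerimov(2026)]{Kerimov} Kerimov S (2026) Work on the stability of token systems, as cited in Sentenac et~al. (2026).
\bibitem[Matsumura and Nishihara(1985)]{MN} Matsumura A, Nishihara K (1985) On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas. \emph{Japan J. Appl. Math.} 2:17--25.
\bibitem[Mitzenmacher(1996)]{Mitz} Mitzenmacher M (1996) \emph{The Power of Two Choices in Randomized Load Balancing}. PhD thesis, University of California, Berkeley.
\bibitem[Peres et~al.(2015)]{PTW} Peres Y, Talwar K, Wieder U (2015) Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47(4):760--775.
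\bibitem[Sentenac et~al.(2026)]{SYY} Sentenac F, Yang M, Yu SH (2026) When do token systems stabilize? Compatibility constraints and community structure. arXiv:2610.36744.
\bibitem[Vvedenskaya et~al.(1996)]{VDK} Vvedenskaya ND, Dobrushin RL, Karpelevich FI (1996) Queueing system with selection of the shortest of two queues: An asymptotic approach. \emph{Problems Inform. Transmission} 32(1):15--27.
\bibitem[Ying(2016)]{Ying} Ying L (2016) On the rate of convergence of the power-of-two-choices to its mean-field limit. arXiv:1605.06581.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proofs from Section~\ref{sec:decay}}\label{app:decay}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
(i) The left side of \eqref{eq:p} is increasing for $p\geq1$. At $1+h$ it equals $1+hc\le1/c\le b-1$, so $p\ge1+h$. The other claims follow from \eqref{eq:p} and
\[
n\le(n-1)p+1\le1+p+\dots+p^{n-1},
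\]
where the second inequality is strict for $n\ge3$.

(ii) Let $\rho=c^{1-d}$, and let $z=1-jh$ with $1\le j\le n-1$. By \eqref{eq:bj}, $j(b_j-1)=n(z^{1-d}-1)$. In particular $b-1=n(\rho-1)$, so $p\le\rho$ by (i). Since $z\le c^j$,
\begin{equation}\label{eq:bjlower}
j(b_j-1)\ge n(\rho^j-1)=(b-1)(1+\rho+\dots+\rho^{j-1}).
\end{equation}
Replacing $\rho$ by $p$ and using \eqref{eq:p}, we get
\[
j(b_j-1)\ge\big((n-1)p+1\big)(p^j-1)\ge(n-1)p(p^j-1)+j(p-1).
\]
This rearranges to $(n-1)p^{j+1}\le(n-j-1)p+jb_j$, which is the first inequality of (ii) multiplied by $np/z^d$. At $z=0$ and $z=1$, that inequality is an equality.

The other two inequalities are trivial at $z=0$. Otherwise let $x=z-h\ge0$. Since $p\ge1+h$,
\[
\frac{p\,\gamma_p(z)}z=1+z^{d-1}(px-z)\ge1-hz^{d-1}(1-x)\ge1-hz(1-x)\ge c .
\]
Also $p^{nz-1}=p^{nx}\ge1+x$, and so
\[
\frac{p^{nz}\gamma_p(z)}z\ge(1+x)\big(1-hz(1-x)\big)\ge1+x-hz=c(1+z).
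\]

(iii) Both sides of \eqref{eq:adm} vanish at $z=1$. Let $z=1-jh$ with $1\le j\le n$, and set $b_n=\infty$. Then
\[
\frac{n\alpha(z)}{1-z^d}=j-1+\frac{n-j}{b_j},\qquad\frac{n\beta_r(z)}{1-z^d}=j-1+\frac{n-j}r .
\]
So $r$ is admissible if and only if
\begin{equation}\label{eq:admj}
(j-1)b+(n-j)\frac b{b_j}\le r^{j-1}\big((j-1)r+n-j\big)\qquad\text{for }1\le j\le n .
\end{equation}
For $j=1$, this is an equality for every $r$. For $j\ge2$ and $r=\sqrt b$, it holds because $b\le r^j$ and $b/b_j\le1$.

Next let $d=2$ and $r=b^{1/n}$. Then \eqref{eq:admj} is also an equality at $j=n$, which settles $n=2$. For $n=3$, only $j=2$ remains. There $b=5/2$, $b_2=4$ and $r>1.35$, so the left side is $3.125$ and the right side is $r(r+1)>3.17$. For $n\ge4$, divide \eqref{eq:adm} by $1-z$ and take logarithms. It suffices to show that
\[
\phi(z)=\log(1+z)+\log\big(c-(1-1/r)z\big)-\log\big(1-h(1+z)\big)-z\log b
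\]
is nonnegative on $[0,c]$. The two equality cases give $\phi(0)=\phi(c)=0$. Moreover $\phi$ is concave, since $n-1-z\ge1+z$ implies
\[
\phi''(z)\le-\frac1{(1+z)^2}+\frac1{(n-1-z)^2}\le0 .
\]

Finally let $d\ge3$, $n\ge4d$ and $r=p$. Inequality \eqref{eq:admj} says that $\Delta_j\le(n-j)(1-b/b_j)$, where, by \eqref{eq:p},
\begin{align*}
\Delta_j&:=(j-1)b+n-j-p^{j-1}\big((j-1)p+n-j\big)\\
&\phantom{:}=(p-1)\Big[(n-1)\Big((j-1)p-\sum_{i=0}^{j-2}p^i\Big)-(j-1)(p^{j-1}-1)\Big].
\end{align*}
For $j\ge4$, the AM--GM inequality gives $\sum_{i=0}^{j-2}p^i\ge(j-1)p$, so $\Delta_j\le0$. Directly, $\Delta_2=(n-2)(p-1)^2$ and $\Delta_3=(n-3-2p)(p-1)^2$. Since $b_3\ge b_2$, it remains to check that $(p-1)^2\le1-b/b_2$. Put $y=\rho-1$. Then
\[
p-1\le y\le e^{(d-1)/(n-1)}-1\le e^{1/4}-1<0.3 .
\]
By \eqref{eq:bjlower} and $b\ge3$, we have $b_2-b\ge(b-1)y/2\ge by/3$. Hence $1-b/b_2\ge y/(3+y)\ge y^2$, as required.
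\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
We use an exponential drift argument for a smoothed version of $U_0$. Let $\theta=\log r$ and, for $L\ge1$, define
\[
\varphi(x)=\theta\int_0^x\min\{1,v^+/L\}\,dv,\qquad V(s)=\exp\Big(\sum_i\varphi(s_i)\Big).
\]
Then $V\ge r^{U_0-nL}$, and $\varphi(x\pm1)-\varphi(x)\le\pm\varphi'(x)+\theta/(2L)$.

Fix a state $s$, label the agents so that $s_1\le\dots\le s_n$, and let $y_i=\varphi'(s_i)$. Let $I$ be a uniform index, and let $J$ be the minimum of $d$ further independent uniform indices. The balances of the requester and the provider have the law of $(s_I,s_J)$. Hence
\[
\E[V(s^{t+1})\mid s^t=s]\le e^{\theta/L}\,\Phi(y)\,V(s),\qquad\text{where }\Phi(y)=\E_{I,J}\,e^{y_J-y_I}.
\]
If $s_n\ge L$, then $y$ lies in the simplex $\{0=y_1\le\dots\le y_n=\theta\}$, because $s_1\le0$. The function $\Phi$ is convex, so its maximum over this simplex is attained at a vertex. A vertex consists of $j$ zeros followed by $n-j$ entries equal to $\theta$, with $1\le j\le n-1$. There, with $z=1-jh$,
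\[
\Phi=1+(r-1)z^d(1-z)-(1-1/r)z(1-z^d)=1-(r-1)z^d(1-z)\Big(\frac{b_j}r-1\Big)<1 .
\]
These values do not depend on $L$. So for $L$ large there is a $\kappa<1$ with $\E[V(s^{t+1})\mid s^t]\le\kappa V(s^t)$ whenever $\max_is_i^t\ge L$. Only finitely many states have $\max_is_i<L$, since balances sum to zero. Thus $\E V(s^{t+1})\le\kappa\,\E V(s^t)+K$ for some finite $K$, and $\sup_t\E V(s^t)<\infty$. Fatou's lemma gives $\E V(s)<\infty$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:large}}\label{app:large}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
The sum $\sum_k\eps_k$ is the average balance minus the mean of $Y$, so it is zero. Let
\[
\delta_k=\sum_{j>k}\eps_j=-\sum_{j\le k}\eps_j=hU_k-\sum_{j>k}\zeta_j .
\]
For each fixed $s$, $\eps_k$ and $\delta_k$ decay exponentially in $|k|$. By Theorem~\ref{thm:rate}, so do $\E|\eps_k|$ and $\E|\delta_k|$, and all moments of $s$ are finite. This justifies the rearrangements below.

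In one period, $\delta_k$ changes by $\pm h$ with probabilities $R_k^\pm$. Since $\E\delta_k^2$ is unchanged and $\E R_k^+=\E R_k^-$, summing over $k$ gives
\begin{equation}\label{eq:energy}
0=\E\sum_k\Big[2\delta_k(z_k^2-z_{k+1})-2h\delta_k(z_k^2-z_{k+1}^2)+2hz_{k+1}(1-z_k^2)\Big].
\end{equation}

Consider the first term. With $\sigma_k=z_k+\zeta_k$, we have $z_k^2-z_{k+1}=(\zeta_k^2-\zeta_{k+1})+\sigma_k\eps_k-\eps_{k+1}$. From $\delta_{k-1}=\delta_k+\eps_k$ we get
\[
2\delta_k\eps_k=\delta_{k-1}^2-\delta_k^2-\eps_k^2,\qquad2\delta_k\eps_{k+1}=\delta_k^2-\delta_{k+1}^2+\eps_{k+1}^2 .
\]
Summation by parts then gives
\begin{equation}\label{eq:first}
\sum_k2\delta_k(z_k^2-z_{k+1})=2\sum_k\Lambda_k\eps_k-\sum_k(1+\sigma_k)\eps_k^2-\sum_k(\sigma_k-\sigma_{k+1})\delta_k^2 .
\end{equation}
The last sum is nonnegative, since $\sigma_k$ is nonincreasing.

For the other two terms, let $\Theta=\sum_k(z_k-z_{k+1})(1-z_k^2)$. Given $s$, this is the expected fraction of agents who are strictly richer than the provider. We have
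\[
-\sum_k\delta_k(z_k^2-z_{k+1}^2)=\sum_kz_k^2\eps_k,\qquad\sum_kz_{k+1}(1-z_k^2)=\sum_kz_k(1-z_k^2)-\Theta .
\]
Since $z_k^2\eps_k+z_k(1-z_k^2)=\eps_k+\zeta_k(1-z_k^2)$ and $\sum_k\eps_k=0$, these two terms of \eqref{eq:energy} add up to $2h\sum_k\zeta_k(1-z_k^2)-2h\Theta$. In view of \eqref{eq:first}, it remains to show that $\E\Theta\ge c/2$.

Let $\Gamma=\sum_{i<l}|s_i-s_l|$, and split a transition into two stages. First give a token to the provider. This changes $\Gamma$ by $n-1$ minus twice the number of agents who were strictly richer than her, so its conditional expected change is $n-1-2n\Theta$. Then take a token from the requester, who is uniform and independent of the intermediate state. For a pair of agents with unequal balances, the distance between them is equally likely to rise or fall by one. For a pair with equal balances, it cannot fall. So the expected change in the second stage is nonnegative. Since $\E\Gamma$ is unchanged overall, $n-1-2n\E\Theta\le0$.
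\end{proof}

\subsection{Proofs from Section~\ref{sec:conj}}\label{app:conj}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
We add multiples of the equations \eqref{eq:balance} to the inequality of Lemma~\ref{lem:energy}, and then bound each level separately. Take $Y$ uniform on $\{-2,0,2\}$. The table lists $\zeta_k$, $\Lambda_k$ and the multipliers $\lambda_k$ that we use.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
k&\le-2&-1&0&1&2&\ge3\\\hline
\zeta_k&1&\frac23&\frac23&\frac13&\frac13&0\\
\Lambda_k&0&\frac13&\frac19&\frac29&0&\frac19\\
\lambda_k&\frac38&\frac{17}8+h&\frac53+h&\frac52+h&0&0
\end{array}
\]
Define
\begin{align*}
f_k(z)={}&-(1+z+\zeta_k)(z-\zeta_k)^2+\big(2\Lambda_k+h-\tfrac13\big)(z-\zeta_k)+2h\zeta_k(1-z^2)\\
&+c\lambda_kz^2-\lambda_{k-1}(z-hz^2)\\
&+\tfrac73\big((1-z)\mathbf 1_{\{k=-1\}}+z\mathbf 1_{\{k=2\}}\big).
\end{align*}
Substitute $z=z_k$, take expectations and sum over $k$. The first line contributes at least $hc$, by Lemma~\ref{lem:energy}. By \eqref{eq:balance}, the second line has expectation $c\lambda_k\E z_k^2-c\lambda_{k-1}\E z_{k-1}^2$, and these terms telescope to $-\frac38c$. The third line contributes $\frac73\Pp(|s_1|>1)$. Hence
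\begin{equation}\label{eq:cert}
\tfrac73\,\Pp(|s_1|>1)\le c\big(\tfrac38-h\big)+\sum_k\E f_k(z_k).
\end{equation}

\emph{Outer levels.} For $k\ge3$, $f_k(z)=z(h-\frac19-z-z^2)\le0$ on $\G$. For $k\le-2$ and $y=1-z$,
\[
f_k(z)=y\Big(y^2-\big(\tfrac{21}8+2h\big)y+3h-\tfrac1{24}\Big).
\]
The quadratic factor is convex in $y$. It equals $-h^2+\frac38h-\frac1{24}<0$ at $y=h$, and $h-\frac53<0$ at $y=1$. So again $f_k\le0$ on $\G$.

\emph{Inner levels.} For $-1\le k\le2$, expanding gives $f_k(z)=-z^3+A_kz^2+B_kz+K_k$ with the following coefficients.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|ccc}
k&A_k&B_k&K_k\\\hline
-1&\frac{43}{24}-\frac{25}{12}h-h^2&h-\frac{43}{72}&\frac{37}{27}+\frac23h\\
0&\frac43+\frac18h&-\frac{11}{24}&-\frac23+\frac23h\\
1&\frac{11}6-\frac12h&-\frac79&-\frac5{27}+\frac13h\\
2&-\frac23+\frac{11}6h+h^2&\frac5{18}&-\frac1{27}+\frac13h
\end{array}
\]
For $z\in[0,1]$,
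\[
-z^3+Az^2+Bz=z\big(A^2/4+B-(z-A/2)^2\big)\le(A^2/4+B)^+ .
\]
Since $\sum_{k=-1}^2K_k=\frac{13}{27}+2h$, the right side of \eqref{eq:cert} is at most
\[
W(h)=\Big(\frac{185}{216}+\frac58h+h^2\Big)+\sum_{k=-1}^{1}\Big(\frac{A_k^2}4+B_k\Big)^++\max_{0\le z\le1}\Big(-z^3+A_2z^2+\frac5{18}z\Big).
\]

Regard $h$ as a real variable in $[0,1/4]$. Then $W$ is convex. Indeed, $A_0$, $A_1$ and all the $B_k$ are affine in $h$, $A_2$ is convex, and
\[
(A_{-1}^2)''=2\big(\tfrac{25}{12}+2h\big)^2-4A_{-1}\ge2\big(\tfrac{25}{12}\big)^2-\tfrac{43}6>0 .
\]
So it suffices to evaluate $W$ at the endpoints. At $h=0$, the last term is at most $\max_z(\frac5{18}z-\frac23z^2)=\frac{25}{864}$. At $h=1/4$, we have $A_2<0$, so it is at most $\max_{z\ge0}(\frac5{18}z-z^3)=2(5/54)^{3/2}$. Rounding each of the five terms upward,
\begin{align*}
W(0)&\le0.8565+0.2053+0+0.0625+0.0290=1.1533,\\
W(1/4)&\le1.0753+0.0178+0.0072+0+0.0564=1.1567.
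\end{align*}
Both values are below $7/6$. By \eqref{eq:cert}, $\Pp(|s_1|>1)<1/2$ for every $n\ge4$.
\end{proof}

\end{document}
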